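\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{Nonexistence of Coproducts on Quantum Toroidal Algebras\\ and Kac--Moody Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quantum affinization of a symmetrizable Kac--Moody algebra has a bialgebra structure with group-like Cartan generators only in finite type. In particular, quantum toroidal algebras have none. In simply laced indefinite type, we prove that neither the Yangian nor the quantum affinization has a coproduct deforming the standard one, even if infinite sums are allowed.

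\medskip\noindent
\emph{Key words:} quantum toroidal algebras; Kac--Moody Yangians; coproduct; degeneration

\noindent
\emph{2020 Mathematics Subject Classification:} 17B37; 17B67; 16T10
\end{abstract}

\section{Introduction}

Drinfeld's loop presentations~\cite{Dr3} attach a quantum affinization and a Yangian to every symmetrizable Kac--Moody algebra $\g$. When $\g$ is affine, these are the quantum toroidal algebras of~\cite{GKV} and the affine Yangians. For symmetric $\g$, they act on the $K$-theory and the cohomology of quiver varieties~\cite{Na,Va}. If $\g$ has finite dimension, both are Hopf algebras, but their coproducts come from other presentations which are not available in general. Whether a Hopf algebra structure exists outside finite type is a question as old as the toroidal algebras themselves: see the discussions in~\cite{He1,He2,La}.

Several substitutes have been constructed, and all of them involve infinite sums. D.~Hernandez~\cite{He1} built a fusion product from Drinfeld's topological coproduct. Other topological coproducts on toroidal algebras appear in~\cite{Ne,La}. Following~\cite{Gu}, N.~Guay, H.~Nakajima and C.~Wendlandt~\cite{GNW} gave a coproduct for Yangians as a sum over the positive roots of $\g$. Their formula makes sense for every symmetrizable $\g$, and they proved that it respects the relations in finite type and in almost all affine types. Two questions remain. Can the infinite sums be avoided? Does this coproduct, or any other one with the usual classical limit, exist beyond affine type? As far as we know, neither question has been settled.

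We answer the first question negatively for every $\g$ of infinite dimension. Theorem~\ref{thmY}(a) says that each real root must occur in a coproduct on the Yangian with the usual classical limit. Theorem~\ref{thmh}(a) says that the quantum affinization over $\C[[\hbar]]$ has no coproduct deforming the standard one with values in its $\hbar$-adic tensor square. Theorem~\ref{thmq} treats every complex $q$ which is not a root of unity. It assumes only a counit and group-like Cartan generators. Coassociativity is never used, so quasi-bialgebra structures are excluded as well.

The answer to the second question is also negative. By Theorems~\ref{thmY}(b) and~\ref{thmh}(b), infinite sums do not help once the Dynkin diagram properly contains an untwisted affine diagram which is not of type $A_1^{(1)}$ or $C_n^{(1)}$. This covers all simply laced indefinite types. For instance, the formula of~\cite{GNW} is not a coproduct for $E_{10}$. There is no conflict with the geometric coproduct of~\cite{MO}, which is written in terms of a Lie algebra larger than $\g$.

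The link between the two families of algebras is the degeneration process of P.~Conner and N.~Guay~\cite{CG}, which goes back to~\cite{Dr2,GM}: the $m$-th finite difference of a sequence of loop generators becomes a Yangian generator of degree $m$. In~\cite{CG} this yields an isomorphism of algebras, whose proof uses a PBW basis. The Kac--Moody version of the homomorphism of~\cite{GTL1} also assumes a PBW theorem. We apply the process to modules instead, which requires no such theorem. An unknown coproduct on the quantum affinization then degenerates to one of a very rigid form on the Yangian. Two other ingredients are borrowed. The first is the familiar fact that the Cartan currents can have a Jordan block on a tensor product of two-dimensional modules~\cite{CP1,CP3}. The second is the degree one part of the braid group action on these currents~\cite{Ch}.

Some cases are not treated here. We do not know whether Theorem~\ref{thmY}(b) extends to all indefinite types, for example to those of rank two. Our algebras contain the full Cartan subalgebra of $\g$, including the derivation in affine type. We do not consider the two-parameter toroidal algebras of type $A$ or the toroidal algebra of $\mathfrak{gl}_1$.

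\section{Coproducts for Kac--Moody Yangians}\label{secY}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix, and let $\g\supset\h$ be its Kac--Moody algebra. The simple roots $\alpha_i$ and the simple coroots $h_i$ are linearly independent, and $(\alpha_i,\alpha_j)=d_ia_{ij}$ with positive integers $d_i$. Let $Q\supset Q_+$ be the root lattice and its positive cone, and let $W$ be the Weyl group. Fix a lattice $P^\vee$ spanning $\h$, which contains the $h_i$ and on which the roots are integral. Fix weights $\Lambda_i$, integral on $P^\vee$, with $\Lambda_i(h_j)=\delta_{ij}$. We write $\square y=y\otimes1+1\otimes y$.

A module is in $\mathcal O$ if it is a sum of finite-dimensional weight spaces whose weights lie in finitely many cones $\lambda-Q_+$. We call it \emph{integrable} if, in addition, its weight multiplicities are $W$-invariant. Each $\alpha_j$-string of weight spaces of an integrable module has finite dimension. Integrability passes to tensor products whenever weights add.

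For a $Q$-graded algebra $B$, let $\mathsf I_N$ be the left ideal of $B\otimes B$ generated by the spaces $B_\beta\otimes B_\gamma$ such that $\beta$ or $\gamma$ has height at least $N$. The algebra $B\hot B=\varprojlim (B\otimes B)/\mathsf I_N$ acts on the tensor product of any two modules in $\mathcal O$. We say that an element of $B\hot B$ \emph{involves} the root $\alpha$ if it has a nonzero component of bi-weight $(\alpha,-\alpha)$ or $(-\alpha,\alpha)$.

\begin{definition}
The Yangian $Y(\g)$ is generated by $\h$ and by elements $x^\pm_{i,r}$, $\xi_{i,r}$ for $i\in I$, $r\ge0$. The $\xi_{i,r}$ and $\h$ generate a commutative subalgebra, $\xi_{i,0}=d_ih_i$, and
\begin{gather*}
[h,x^\pm_{j,s}]=\pm\alpha_j(h)x^\pm_{j,s},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\\
[y_{r+1},x^\pm_{j,s}]-[y_r,x^\pm_{j,s+1}]=\pm\tfrac12(\alpha_i,\alpha_j)\big(y_rx^\pm_{j,s}+x^\pm_{j,s}y_r\big)\qquad\text{for } y_r=\xi_{i,r}\text{ and } y_r=x^\pm_{i,r},\\
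\sum_{\pi\in S_m}\big[x^\pm_{i,r_{\pi(1)}},\dots,\big[x^\pm_{i,r_{\pi(m)}},x^\pm_{j,s}\big]\dots\big]=0\qquad\text{for } i\ne j,\quad m=1-a_{ij}.
\end{gather*}
\end{definition}

There is a homomorphism $U(\g)\to Y(\g)$ with $\sqrt{d_i}\,e_i\mapsto x^+_{i,0}$ and $\sqrt{d_i}\,f_i\mapsto x^-_{i,0}$. The elements $T_i=\xi_{i,1}-\frac12\xi_{i,0}^2$ satisfy
\begin{equation}\label{T}
[T_i,x^\pm_{j,r}]=\pm(\alpha_i,\alpha_j)\,x^\pm_{j,r+1},
\end{equation}
so $\g$ and the $T_i$ generate $Y(\g)$. For $a\in\C$, the shift automorphism fixes $\g$ and sends $T_i$ to $T_i+a\xi_{i,0}$. We write $V(a)$ for the corresponding twist of a module $V$.

\begin{definition}\label{std}
A \emph{standard coproduct} on $Y(\g)$ is a family $t_j\in U(\g)\hot U(\g)$, $j\in I$, such that
\begin{equation}\label{rule}
x\mapsto\square x\quad(x\in\g),\qquad T_j\mapsto\square T_j+t_j
\end{equation}
defines an action of $Y(\g)$ on the tensor product of any two integrable $Y(\g)$-modules. It is \emph{finite} if all the $t_j$ lie in $U(\g)\otimes U(\g)$.
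\end{definition}

This form is forced by the grading. Over $\C[\hbar]$, the Yangian is graded with $\deg\hbar=\deg T_j=1$, and its degree zero part is generated by $\g$. Hence any graded coproduct which makes the generators primitive modulo $\hbar$ becomes~\eqref{rule} at $\hbar=1$.

\begin{theorem}[\cite{Dr1,GNW}]\label{gnw}
Suppose that $A$ is of finite type, or of affine type other than $A_1^{(1)}$ and $A_2^{(2)}$. Let $\{x^{\pm}_{\alpha}[s]\}$ be dual bases of $\g_{\pm\alpha}$. Then
\begin{equation}\label{gnwf}
t_j=-\sum_{\alpha>0}(\alpha_j,\alpha)\sum_s x^-_\alpha[s]\otimes x^+_\alpha[s]
\end{equation}
is a standard coproduct.
\end{theorem}

We need two facts from finite type.

\begin{proposition}[\cite{Dr1,Dr3,CP1,CP2,CP4}]\label{facts}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Consider a finite-dimensional module over the subalgebra generated by the $x^\pm_{i,r}$ for a fixed~$i$. Let $v$ be a common eigenvector of the $\xi_{i,r}$, killed by the $x^+_{i,r}$, with $h_iv=nv$. Then $1+\sum_r\xi_{i,r}u^{-r-1}$ acts on $v$ by $P(u+d_i)/P(u)$ for a monic polynomial $P$ of degree $n$.
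\item[\rm(ii)] Let $\g_0$ be a finite-dimensional simple Lie algebra. If $\g_0$ is of type $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E$, $F$ or $G$, its adjoint representation does not extend to $Y(\g_0)$. If $\g_0$ is of type $A_n$ with $n\ge2$, then in any such extension $T_1$ and $T_n$ have different eigenvalues on the highest weight vector.
\end{enumerate}
\end{proposition}

Let us indicate where (ii) comes from. In the first case the highest root is a fundamental weight. The simple $Y(\g_0)$-module with this highest weight is unique up to a shift, and it is Drinfeld's module $\g_0\oplus\C$. In type $A_n$, with all $d_i=1$, the Drinfeld polynomials are $u-a_1$ and $u-a_n$ at the two end nodes, and $T_1$, $T_n$ act by $a_1-\frac12$, $a_n-\frac12$. The simple module is a subquotient of the product of the two corresponding fundamental modules. That product has dimension $(n+1)^2$ and is simple unless $a_1-a_n=\pm(n+1)/2$.

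Call a proper subset $I'\subsetneq I$ \emph{obstructing} if the corresponding submatrix of $A$ is of untwisted affine type, other than $A_1^{(1)}$ and $C_n^{(1)}$, $n\ge2$.

A \emph{fundamental module of colour $i$} is an integrable $Y(\g)$-module $V$ generated under the $x^-_{j,r}$ by a vector $v$ of weight $\Lambda_i$. Such modules exist by~\cite{GTL2}, and also by Lemma~\ref{lattice} below. By $W$-invariance,
\begin{equation}\label{top}
V_{\Lambda_i-\alpha_i}=\C x^-_{i,0}v\ne0,\qquad V_{\Lambda_i-\alpha_j}=0\quad\text{for } j\neq i.
\end{equation}

\begin{theorem}\label{thmY}
Let $(t_j)$ be a standard coproduct on $Y(\g)$.
\begin{enumerate}
\item[\rm(a)] Every positive real root is involved in some $t_j$. In particular, if the coproduct is finite, then $A$ is of finite type.
\item[\rm(b)] $I$ has no obstructing subset.
\end{enumerate}
Both conclusions hold if we only assume that, for each $i$, there is a fundamental module $V$ of colour $i$ such that~\eqref{rule} defines an action on $V(a)\otimes V(b)$ for all $a,b\in\C$.
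\end{theorem}

\begin{corollary}
Suppose that $a_{ij}\in\{0,-1\}$ for all $i\ne j$. Then $Y(\g)$ has a finite standard coproduct if and only if $A$ is of finite type. It has a standard coproduct if and only if $A$ is of finite or affine type. In particular,~\eqref{gnwf} is not a coproduct in indefinite type.
\end{corollary}

\begin{proof}
A connected simple graph which is not a Dynkin diagram has a full subgraph of type $A_n^{(1)}$ $(n\geq2)$, $D_n^{(1)}$ or $E_n^{(1)}$. In indefinite type this subgraph is proper, hence obstructing. Now apply Theorems~\ref{gnw} and~\ref{thmY}.
\end{proof}

The proof of Theorem~\ref{thmY} requires two lemmas.

\begin{lemma}\label{reflect}
Let $M$ be an integrable $Y(\g)$-module with weights in $n\Lambda_i-Q_+$. Set $\nu=n\Lambda_i-\alpha_i$, and let $w\in W$ satisfy $w\alpha_i>0$. There is a bijection $M_\nu\to M_{w\nu}$ which carries $T_i$ to a linear combination of the identity and the $T_j$.
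\end{lemma}

\begin{proof}
We first consider one reflection. Let $\mu$ be a weight of $M$ with $M_{\mu+\alpha_j}=0$. Put $m=\mu(h_j)\ge0$, $d=d_j$, $e=x^+_{j,0}$, $f=x^-_{j,0}$ and $f_1=x^-_{j,1}$. By $\mathfrak{sl}_2$-theory, $f^m\colon M_\mu\to M_{s_j\mu}$ is bijective. We claim that it preserves the span of the identity and all the $T_l$. We may assume $m>0$.

From $[T_j,f]=-2df_1$ and $[f_1,f]=-df^2$ we get
\[
[T_j,f^m]=-2dm\,f^{m-1}f_1+d^2m(m-1)f^m .
\]
For $u\in M_\mu$, write $f_1u=fu'+u''$ with $u'\in M_\mu$ and $eu''=0$. Applying $e$ gives $\xi_{j,1}u=dm\,u'$. Moreover $f^{m-1}u''=0$, since $u''$ is a primitive vector of weight $m-2$. Therefore $dm\,f^{m-1}f_1u=f^m\xi_{j,1}u$, and
\[
T_jf^mu=f^m\big({-T_j}-d^2m\big)u .
\]
By~\eqref{T}, each $T_l-\frac12a_{jl}T_j$ commutes with $f$. This proves the claim.

Now take a reduced expression $w=s_{j_p}\cdots s_{j_1}$ and put $w_k=s_{j_k}\cdots s_{j_1}$. The roots $\gamma_k=w_{k-1}^{-1}\alpha_{j_k}$ are the positive roots which $w$ makes negative, so $\gamma_k\neq\alpha_i$. Thus $\nu+\gamma_k\notin n\Lambda_i-Q_+$. Consequently $w_{k-1}\nu+\alpha_{j_k}=w_{k-1}(\nu+\gamma_k)$ is not a weight of $M$, and the claim applies at each step.
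\end{proof}

Fix $i$ and a fundamental module $V$ of colour $i$ as in the last sentence of Theorem~\ref{thmY}. Set
\[
M=V(a)\otimes V(b),\qquad m_0=v\otimes v,\qquad \nu=2\Lambda_i-\alpha_i,\qquad v'=x^-_{i,0}v .
\]
By~\eqref{top}, the vectors $v'\otimes v$ and $v\otimes v'$ form a basis of $M_\nu$.

\begin{lemma}\label{jordan}
For some $a,b\in\C$, the operator $T_i$ is not diagonalizable on $M_\nu$.
\end{lemma}

\begin{proof}
Put $d=d_i$, let $\lambda$ be the eigenvalue of $T_i$ on $m_0$, and let $\sigma$ be the restriction of $(\lambda-T_i)/2d$ to $M_\nu$. By~\eqref{T}, $x^-_{i,r}m_0=\sigma^rx^-_{i,0}m_0$. The action of $\g$ on $V(a)$ does not depend on $a$, so neither does the action of $t_i$ depend on $a$ or $b$. Hence, in the basis above,
\[
\sigma=\begin{pmatrix}a&0\\0&b\end{pmatrix}+C
\]
for a constant matrix $C$. Choose $a,b$ so that $\sigma$ has a double eigenvalue. If $\sigma$ is not a scalar for this choice, we are done.

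Otherwise $C$ is diagonal. Choose new values of $a,b$ for which the diagonal entries $p_1,p_2$ of $\sigma$ are distinct. Then
\[
\xi_{i,r}m_0=x^+_{i,0}\big(p_1^r\,v'\otimes v+p_2^r\,v\otimes v'\big)=d(p_1^r+p_2^r)m_0 .
\]
Proposition~\ref{facts}(i) gives a monic quadratic polynomial $P$ with
\[
\frac{P(u+d)}{P(u)}=1+\frac d{u-p_1}+\frac d{u-p_2}.
\]
The poles force $P=(u-p_1)(u-p_2)$. The two sides then differ by $d^2/P(u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmY}]
(a) Write the root as $\alpha=w\alpha_i$, and take $M$ as in Lemma~\ref{jordan}. By $W$-invariance,
\begin{equation}\label{two}
M_{w\nu}=\big(V_{w\Lambda_i-\alpha}\otimes V_{w\Lambda_i}\big)\oplus\big(V_{w\Lambda_i}\otimes V_{w\Lambda_i-\alpha}\big),
\end{equation}
and both summands are lines. If no $t_j$ involves $\alpha$, every $T_j$ preserves these two lines. By Lemma~\ref{reflect}, $T_i$ is then diagonalizable on $M_\nu$, which is false. The second assertion follows because there are infinitely many real roots outside finite type.

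(b) Suppose that $I'=\{0\}\sqcup I_0$ is obstructing, where $0$ is its affine node. Let $\g_0$ be the simple Lie algebra of type $I_0$, with highest root $\theta$ and positive cone $Q_{0,+}$. Let $\delta=\alpha_0+\theta$. The $x^\pm_{l,r}$ with $l\in I_0$ generate a quotient $Y_0$ of $Y(\g_0)$. We will construct a $Y_0$-module which contradicts Proposition~\ref{facts}(ii).

Choose $j\notin I'$ adjacent to $I'$, so that $(\alpha_j,\delta)<0$. Choose scalars $c_l$ such that $\eta=\alpha_j-\sum_{l\in I_0}c_l\alpha_l$ is orthogonal to all $\alpha_l$, $l\in I_0$. Then $\kappa=(\eta,\alpha_0)=(\eta,\delta)=(\alpha_j,\delta)$ is nonzero. By~\eqref{T}, the element
\[
D=T_j-\sum_{l\in I_0}c_lT_l
\]
commutes with $Y_0$.

Take $i=0$ and $M$ as in Lemma~\ref{jordan}. Let $S$ be any linear combination of the $T_l$, $l\in I$, which commutes with $x^\pm_{0,0}$. It preserves both lines in the decomposition $M_\nu=\C x^-_{0,0}m_0\oplus\ker x^+_{0,0}$, so it is diagonalizable on $M_\nu$. It also commutes with the Jordan block $T_0$. Hence it acts on $M_\nu$ by a scalar, namely its eigenvalue on $m_0$. We use this twice.

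First take $S=D-\frac{\kappa}{2d_0}T_0$. It follows that
\begin{equation}\label{Djordan}
D\text{ is not diagonalizable on }M_\nu .
\end{equation}
Next, if $\g_0$ is of type $A_n$ with $n\ge2$, take $S=T_1-T_n$. For $l\in I_0$, the weight $2\Lambda_0-\alpha_l$ does not occur in $M$, so $\xi_{l,r}m_0=0$ and $T_lm_0=0$. Therefore
\begin{equation}\label{typeA}
T_1=T_n\text{ on }M_\nu .
\end{equation}

Now consider
\[
X=\bigoplus_{\gamma\in Q_{0,+}}V_{\Lambda_0-\alpha_0-\gamma},\qquad
N=\bigoplus_{\gamma\in Q_{0,+}}M_{\nu-\gamma}.
\]
These are finite-dimensional $Y_0$-modules. By~\eqref{top}, $V_{\Lambda_0-\gamma}=0$ for $0\ne\gamma\in Q_{0,+}$. It follows that $X=Y_0v'$ and $N=(X\otimes v)\oplus(v\otimes X)$. The $\g_0$-weight of $v'$ is $\theta$, and it has multiplicity one in $X$. So, as a $\g_0$-module, $X$ is the sum of one copy of the adjoint representation and a submodule $X'$ with no adjoint constituent. Set $N'=(X'\otimes v)\oplus(v\otimes X')$.

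We claim that $D$ is diagonalizable on $N'$. It acts on $M$ as $\square D+t$ for some $t\in U(\g)\hot U(\g)$. In both $V(a)$ and $V(b)$, the element $D$ acts by a scalar on $X$, because it commutes with $Y_0$ and preserves $\C v'$. Thus $\square D$ is a scalar on $X\otimes v$ and a scalar on $v\otimes X$.

Let $u\in X'$ be a weight vector which is a highest weight vector for $\g_0$. Its weight is $\Lambda_0-\alpha_0-\gamma$ with $\gamma\neq0$. So $e_0u=0$, and $e_lu=0$ for $l\notin I'$ as well. Hence $u$ is a highest weight vector for $\g$. The operator $t$ preserves weights, and it preserves $U(\g)u\otimes U(\g)v$, whose top weight space is $\C\,u\otimes v$. Therefore $u\otimes v$ is an eigenvector of $D$, and so is $v\otimes u$. These vectors generate $N'$ under $\g_0$, which commutes with $D$. The claim follows.

Let $D_{\rm nil}$ be the nilpotent part of $D$ on $N$. It is a polynomial in $D$, so it commutes with $Y_0$, and it vanishes on $N'$. Its image is therefore a $Y_0$-module which is a sum of adjoint representations of $\g_0$. The weight space of this image for the $\g_0$-weight $\theta$ is $D_{\rm nil}M_\nu$, which is a line by~\eqref{Djordan}. So the adjoint representation of $\g_0$ extends to $Y(\g_0)$. In type $A_n$, its highest weight vector satisfies~\eqref{typeA}. This contradicts Proposition~\ref{facts}(ii).
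\end{proof}

\section{Quantum affinizations and their degeneration}\label{sech}

Set $q_i=q^{d_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.

\begin{definition}
Let $q\in\C^\times$ not be a root of unity. The quantum affinization $U_q(L\g)$ is generated by $X^\pm_{i,r}$ $(r\in\Z)$, $H_{i,r}$ $(r\neq0)$ and $k_h$ $(h\in P^\vee)$. The $H_{i,r}$ and $k_h$ commute, $k_0=1$, $k_hk_{h'}=k_{h+h'}$, and
\begin{gather}
k_hX^\pm_{j,s}k_{-h}=q^{\pm\alpha_j(h)}X^\pm_{j,s},\qquad
[H_{i,r},X^\pm_{j,s}]=\pm\frac{[ra_{ij}]_i}{r}X^\pm_{j,r+s},\label{Q1}\\
[X^+_{i,r},X^-_{j,s}]=\delta_{ij}\Psi_{i,r+s},\label{Q2}\\
[X^\pm_{i,r+1},X^\pm_{j,s}]-[X^\pm_{i,r},X^\pm_{j,s+1}]=\big(q_i^{\pm a_{ij}}-1\big)\big(X^\pm_{j,s}X^\pm_{i,r+1}+X^\pm_{i,r}X^\pm_{j,s+1}\big),\label{Q3}\\
\sum_{\pi\in S_m}\sum_{p=0}^m(-1)^p\genfrac[]{0pt}{}{m}{p}_i X^\pm_{i,r_{\pi(1)}}\cdots X^\pm_{i,r_{\pi(p)}}X^\pm_{j,s}X^\pm_{i,r_{\pi(p+1)}}\cdots X^\pm_{i,r_{\pi(m)}}=0.\label{Q4}
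\end{gather}
In the last relation, $i\ne j$ and $m=1-a_{ij}$. Here $\Psi_{i,r}=(\psi^+_{i,r}-\psi^-_{i,r})/(q_i-q_i^{-1})$, where $\psi^\pm_{i,\mp r}=0$ for $r>0$, $K_i=k_{d_ih_i}$, and
\[
\sum_{r\ge0}\psi^\pm_{i,\pm r}z^r=K_i^{\pm1}\exp\Big({\pm}(q_i-q_i^{-1})\sum_{r>0}H_{i,\pm r}z^r\Big).
\]
The algebra $U_\hbar(L\g)$ is the $\hbar$-adically complete $\C[[\hbar]]$-algebra defined in the same way with $q=e^{\hbar/2}$, with $\h$ among the generators, $k_h=q^h$ and $[h,X^\pm_{j,s}]=\pm\alpha_j(h)X^\pm_{j,s}$. In it we set $H_{i,0}=h_i$.
\end{definition}

When $\g$ is affine, these are the quantum toroidal algebras. As is well known,~\eqref{Q1} implies that~\eqref{Q3} remains true when the sequence $X^\pm_{i,r}$ is replaced by $\psi^+_{i,r}$ or by $\psi^-_{i,r}$. It is thus true for $\Psi_{i,r}$ on any torsion-free module.

\begin{theorem}[\cite{Na,He1}; see also \cite{GTL2}]\label{KR}
For $i\in I$ and $k\ge0$, let $V_{i,k}$ be the simple $U_q(L\g)$-module generated by a vector $v$ of weight $k\Lambda_i$ such that $X^+_{j,r}v=0$ and $\Psi_{j,r}v=\delta_{ij}[k]_iv$ for all $j$ and $r$. Then $V_{i,k}$ is integrable.
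\end{theorem}

This is the Kirillov--Reshetikhin module with Drinfeld polynomial $\prod_{s=0}^{k-1}(1-q_i^{-2s}z)$ at the node~$i$. On its highest weight vector,
\begin{equation}\label{Hv}
H_{j,r}v=\delta_{ij}\frac{1-q_i^{-2kr}}{r(q_i-q_i^{-1})}\,v .
\end{equation}
The module is defined over $\mathbb Q(q)$. Taking $q$ transcendental and extending scalars, we also obtain it over $\C((\hbar))$.

Write $\mathbf U=U_\hbar(L\g)$, and consider the two algebras
\[
\mathbf B=\varprojlim\,(\mathbf U\otimes\mathbf U)/(\hbar^N),\qquad
\widehat{\mathbf B}=\varprojlim\,(\mathbf U\otimes\mathbf U)/\big((\hbar^N)+\mathsf I_N\big).
\]
The first is the usual tensor square of a quantized enveloping algebra. The second also allows infinite sums over weights. Let $B$ be one of them. A homomorphism of $\C[[\hbar]]$-algebras $\Delta\colon\mathbf U\to B$ \emph{deforms the standard coproduct} if $\Delta(y)-\square y\in\hbar B$ for $y\in\h$, $y=X^\pm_{i,r}$ and $y=H_{i,r}$.

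\begin{theorem}\label{thmh}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $A$ is not of finite type, no homomorphism $\mathbf U\to\mathbf B$ deforms the standard coproduct.
\item[\rm(b)] If $I$ has an obstructing subset, no homomorphism $\mathbf U\to\widehat{\mathbf B}$ deforms the standard coproduct.
\end{enumerate}
\end{theorem}

For a sequence $Z=(Z_r)_{r\in\Z}$, we follow~\cite{CG} and set
\[
Z^{(r,0)}=Z_r,\qquad Z^{(r,m+1)}=Z^{(r+1,m)}-Z^{(r,m)} .
\]
On torsion-free modules we also use $\widehat Z^{(r,m)}=\hbar^{-m}Z^{(r,m)}$. Let $X=X^\pm_j$, and let $Z$ be $X^\pm_i$ or $\Psi_i$. Taking differences in both indices of~\eqref{Q2} and~\eqref{Q3} gives
\begin{gather}
\big[\widehat X_i^{+(r,m)},\widehat X_j^{-(s,n)}\big]=\delta_{ij}\widehat\Psi_i^{(r+s,m+n)},\label{D1}\\
\big[\widehat Z^{(r,m+1)},\widehat X^{(s,n)}\big]-\big[\widehat Z^{(r,m)},\widehat X^{(s,n+1)}\big]
=\frac{q_i^{\pm a_{ij}}-1}{\hbar}\Big(\widehat X^{(s,n)}\widehat Z^{(r+1,m)}+\widehat Z^{(r,m)}\widehat X^{(s+1,n)}\Big).\label{D2}
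\end{gather}

Call a topologically free $\mathbf U$-module $\cM$ \emph{scaled} if $(H_{i,1}-H_{i,0})\cM\subset\hbar\cM$ for all $i$. Let $\pi\colon\mathbf U\to U(\g)$ be the homomorphism which is the identity on $\h$ and sends $\hbar$, $X^+_{i,r}$, $X^-_{i,r}$, $H_{i,r}$ to $0$, $e_i$, $f_i$, $h_i$.

\begin{lemma}\label{degen}
If $\cM$ is scaled, then $Y(\g)$ acts on $\overline\cM=\cM/\hbar\cM$ by
\[
x^\pm_{i,m}=\sqrt{d_i}\,\widehat X_i^{\pm(0,m)},\qquad \xi_{i,m}=d_i\widehat\Psi_i^{(0,m)} .
\]
The element $T_i$ acts by $d_i\hbar^{-1}(H_{i,1}-H_{i,0})$, and $\mathbf U$ acts on $\overline\cM$ through $\pi$.
\end{lemma}

\begin{proof}
By~\eqref{Q1},
\[
\big[H_{i,1}-H_{i,0},X_i^{\pm(r,m)}\big]=\pm[2]_iX_i^{\pm(r,m+1)}\pm([2]_i-2)X_i^{\pm(r,m)} .
\]
Since $[2]_i-2$ is divisible by $\hbar$, induction on $m$ shows that the $\widehat X_i^{\pm(r,m)}$ preserve $\cM$. By~\eqref{D1}, so do the $\widehat\Psi_i^{(r,m)}$. The identity $\widehat Z^{(r+1,m)}-\widehat Z^{(r,m)}=\hbar\widehat Z^{(r,m+1)}$ shows that their reductions modulo $\hbar$ do not depend on $r$.

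We have $(q_i^{\pm a_{ij}}-1)/\hbar\equiv\pm\frac12(\alpha_i,\alpha_j)$ modulo $\hbar$. So~\eqref{D1} and~\eqref{D2} reduce to the corresponding relations of $Y(\g)$. Taking differences in every index of~\eqref{Q4} yields the Serre relations in the same way. The remaining relations are clear.

Next, $\Psi_{i,1}=K_iH_{i,1}$ and $\Psi_{i,0}\equiv h_i$ modulo $\hbar^2$. Hence $\xi_{i,1}$ acts by $d_i\hbar^{-1}(H_{i,1}-H_{i,0})+\frac12d_i^2h_i^2$, which gives the formula for $T_i$. Finally, on $\overline\cM$ we have $X^\pm_{i,r}=X^\pm_{i,0}$ and $H_{i,r}=\Psi_{i,r}=\Psi_{i,0}=h_i$.
\end{proof}

\begin{lemma}\label{lattice}
For each $i$, there is a scaled module $\cV$, the $\hbar$-adic completion of the sum of its weight spaces, such that $\overline\cV$ is a fundamental module of colour $i$.
\end{lemma}

\begin{proof}
Let $V=V_{i,1}$ over $\C((\hbar))$. Define $\C[[\hbar]]$-submodules $\cV_\mu\subset V_\mu$ by
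\[
\cV_{\Lambda_i}=\C[[\hbar]]v,\qquad \cV_\mu=\sum_{j,s,n}\widehat X_j^{-(s,n)}\cV_{\mu+\alpha_j}\quad\text{for }\mu\ne\Lambda_i .
\]
Each $\cV_\mu$ spans $V_\mu$. We prove the following by induction on the height of $\Lambda_i-\mu$: the operators $H_{l,r}$ and $\widehat\Psi_l^{(r,m)}$ preserve $\cV_\mu$, the operators $\widehat X_l^{+(r,m)}$ map it into $\cV_{\mu+\alpha_l}$, and $\cV_\mu$ is finitely generated.

For $\mu=\Lambda_i$, this follows from~\eqref{Hv} and from $\Psi_l^{(r,m)}v=0$ for $m>0$.

For lower $\mu$, relation~\eqref{Q1} shows that the $H_{l,r}$ preserve $\cV_\mu$. Hence so do the $\Psi_{l,r}$, which are polynomials in the $H_{l,s}$ with coefficients in $\C[[\hbar]]$ on each weight space. Now apply~\eqref{D2}, with $Z=\Psi_l$ and $X=X^-_j$, to a vector of $\cV_{\mu+\alpha_j}$. It shows that if the $\widehat\Psi_l^{(r,m)}$ preserve $\cV_\mu$ for all $r$, then so do the $\widehat\Psi_l^{(r,m+1)}$. The assertion about $\widehat X_l^{+(r,m)}$ follows from~\eqref{D1}.

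Since $V$ is simple and $V_\mu$ has finite dimension, finitely many of the $X^+_{l,r}$ have no common kernel on $V_\mu$. They embed $\cV_\mu$ in a finite direct sum of modules $\cV_{\mu+\alpha_l}$. So $\cV_\mu$ is finitely generated, and the induction is complete.

Thus $\cV_\mu$ is free of rank $\dim V_\mu$. Let $\cV$ be the completion of $\bigoplus_\mu\cV_\mu$. It is scaled, because $H_{l,1}-H_{l,0}\equiv\Psi_l^{(0,1)}$ modulo $\hbar$. The module $\overline\cV$ has the same character as $V$. By construction it is generated by $v$ under the $x^-_{j,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmh}]
Suppose that $\Delta\colon\mathbf U\to B$ deforms the standard coproduct, where $B=\mathbf B$ or $B=\widehat{\mathbf B}$. Choose $b_j\in B$ with
\[
\Delta(H_{j,1}-H_{j,0})=\square(H_{j,1}-H_{j,0})+\hbar\,b_j ,
\]
and set $t_j=d_j(\pi\otimes\pi)(b_j)\in U(\g)\hot U(\g)$. If $B=\mathbf B$, then $t_j\in U(\g)\otimes U(\g)$.

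Fix $i$ and take $\cV$ from Lemma~\ref{lattice}. For $a\in\C$, let $\cV(a)$ be its twist by the automorphism which multiplies $X^\pm_{j,r}$ and $H_{j,r}$ by $e^{\hbar ar}$. This module is scaled. The formula for $T_j$ in Lemma~\ref{degen} shows that its reduction is $\overline\cV(a)$.

Let $\cM$ be the $\hbar$-adic completion of $\cV(a)\otimes\cV(b)$, on which $\mathbf U$ acts through $\Delta$. By the displayed formula, $\cM$ is scaled. So Lemma~\ref{degen} makes $\overline\cM=\overline\cV(a)\otimes\overline\cV(b)$ a $Y(\g)$-module. On it, $\g$ acts by $\square$. The element $T_j$ acts by $\square T_j+t_j$, since $\mathbf U$ acts on each factor through $\pi$. This is~\eqref{rule}, and both statements follow from Theorem~\ref{thmY}.
\end{proof}

\section{Quantum affinizations at a complex value of $q$}\label{secq}

In this section, $q\in\C^\times$ is not a root of unity and $U=U_q(L\g)$. A coproduct on $U$ need not have a classical limit, so we repeat the argument of Theorem~\ref{thmY}(a) in multiplicative form. The counit takes the place of the classical limit.

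Let $\varepsilon$ be the character of $U$ which kills the $X^\pm_{i,r}$ and the $H_{i,r}$ and sends every $k_h$ to $1$. We say that a homomorphism $\Delta\colon U\to U\hot U$ is \emph{counital} if, for every module $V$ in $\mathcal O$, the natural identifications of $V\otimes\C_\varepsilon$ and $\C_\varepsilon\otimes V$ with $V$ are isomorphisms of modules.

\begin{theorem}\label{thmq}
Let $\Delta\colon U\to U\hot U$ be a counital homomorphism such that $\Delta(k_h)=k_h\otimes k_h$ for all $h$. Then every positive real root is involved in some $\Delta(H_{j,1})$.
\end{theorem}

\begin{corollary}\label{corq}
The algebra $U_q(L\g)$ has a bialgebra structure in which the $k_h$ are group-like if and only if $A$ is of finite type.
\end{corollary}

\begin{proof}
In finite type, such a structure comes from the Drinfeld--Jimbo presentation~\cite{Dr3,Be}. Conversely, the counit of such a bialgebra sends $k_h$ to $1$. By~\eqref{Q1} and~\eqref{Q2}, it is then $\varepsilon$. Finitely many elements of $U\otimes U$ involve only finitely many roots, so Theorem~\ref{thmq} applies.
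\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmq}]
Suppose that $\alpha=w\alpha_i>0$ is not involved in any $\Delta(H_{j,1})$. For $a\in\C^\times$, let $V_k(a)$ be the twist of $V_{i,k}$ by the automorphism which multiplies $X^\pm_{j,r}$ and $H_{j,r}$ by $a^r$. Note that $V_0(a)=\C_\varepsilon$. For $k\ge1$, the weight space of $V_{i,k}$ of weight $k\Lambda_i-\alpha_i$ is a line. Indeed, $X^-_{i,r}v-X^-_{i,0}v$ is killed by all the $X^+_{j,s}$, hence is zero.

Fix $k,l\geq1$, and set
\[
n=k+l,\qquad \nu=n\Lambda_i-\alpha_i,\qquad M=V_k(a)\otimes V_l(b),\qquad m_0=v\otimes v .
\]
The module $M$ is integrable. All matrix entries of the action lie in $R=\C[a^{\pm1},b^{\pm1}]$. Let $\Psi_r\in R$ be the eigenvalue of $\Psi_{i,r}$ on $m_0$.

\medskip\noindent\emph{Step 1: $H_{i,1}$ is diagonalizable over $R$ on $M_\nu$.}
As in~\eqref{two}, $M_{w\nu}$ is a sum of two lines, and by our assumption every $H_{j,1}$ preserves them. We transport this to $M_\nu$ as in Lemma~\ref{reflect}.

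Let $M_{\mu+\alpha_j}=0$ and $m=\mu(h_j)>0$. Put $F=X^-_{j,0}$ and $F_1=X^-_{j,1}$. Relation~\eqref{Q3} gives $F_1F=q_j^{-2}FF_1$, so
\[
[H_{j,1},F^m]=-[2]_j\,q_j^{1-m}[m]_j\,F^{m-1}F_1 .
\]
For $u\in M_\mu$, write $F_1u=Fu'+u''$ with $X^+_{j,0}u''=0$. Then $[m]_ju'=q_j^mH_{j,1}u$ and $F^{m-1}u''=0$. Hence
\[
H_{j,1}F^mu=-q_j^2F^mH_{j,1}u .
\]
For every $j'\in I$, the element $H_{j',1}-([a_{j'j}]_{j'}/[2]_j)H_{j,1}$ commutes with $F$.

Following a reduced expression of $w$, we obtain a map $M_\nu\to M_{w\nu}$ which carries $H_{i,1}$ to a constant linear combination of the $H_{j,1}$. This map has entries in $R$ and is invertible for all $a,b$. So it is invertible over $R$, which proves the assertion.

\medskip\noindent\emph{Step 2: $\Psi_1$ is a scalar multiple of a monomial in $a,b$.}
Let $\lambda$ be the eigenvalue of $H_{i,1}$ on $m_0$, and set $\sigma=(\lambda-H_{i,1})/[2]_i$. Then $X^-_{i,r}m_0=\sigma^rX^-_{i,0}m_0$ for $r\ge0$. Apply $X^+_{i,0}$ and use Step~1. We get $\Psi_r=c_1p_1^r+c_2p_2^r$ for $r\ge0$, with $c_1,c_2,p_1,p_2\in R$. Thus $\sum_{r\geq 0}\psi^+_{i,r}z^r$ acts on $m_0$ by
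\begin{equation}\label{psi1}
\psi(z)=q_i^{-n}+(q_i-q_i^{-1})\Big(\frac{c_1}{1-p_1z}+\frac{c_2}{1-p_2z}\Big).
\end{equation}
On the other hand, $m_0$ generates a finite-dimensional module for the quantum loop algebra of $\mathfrak{sl}_2$ at the node $i$. By~\cite{CP3}, for each $(a,b)$ there are $\rho_1,\dots,\rho_n\in\C^\times$ with
\begin{equation}\label{psi2}
\psi(z)=\prod_{s=1}^nq_i\,\frac{1-q_i^{-2}\rho_sz}{1-\rho_sz}.
\end{equation}
If $q_i^2\rho_s$ is not one of the $\rho$'s, then $\rho_s^{-1}$ is a pole of $\psi$, so $\rho_s\in\{p_1,p_2\}$. It follows that every $\rho_s$ has the form $q_i^{-2e}p_m$ with $0\le e<n$ and $m\in\{1,2\}$.

There are finitely many such choices. For each of them, the equality of~\eqref{psi1} and~\eqref{psi2} is a closed condition on $(a,b)$. Since the torus is irreducible, one choice is valid everywhere. Thus
\[
\psi(z)=R_1(p_1z)R_2(p_2z),
\]
where $R_1,R_2$ are rational functions with constant coefficients. Here $R_m(0)=q_i^{n_m}$ and $R_m(\infty)=q_i^{-n_m}$ with $n_1+n_2=n$, and $R_m=1$ if $n_m=0$. By~\eqref{psi2}, $\psi(\infty)=q_i^{-n}$ for all $a,b$. So if $n_m>0$, then $p_m$ vanishes nowhere, and it is a scalar multiple of a monomial.

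If $n_1n_2=0$, or if $p_1/p_2$ is constant, then $\psi(z)$ is a fixed rational function of $pz$ for a monomial $p$. In that case we are done.

In the remaining case, $p_1/p_2$ is not constant, so no zero of one factor cancels a pole of the other over $\C(a,b)$. By~\eqref{psi1}, the only pole of $R_m$ is then a simple pole at $1$. Therefore $R_m(z)=(q_i^{n_m}-q_i^{-n_m}z)/(1-z)$. Comparing residues at $z=1/p_1$ gives
\[
c_1=[n_1]_i\,\frac{q_i^{n_2}p_1-q_i^{-n_2}p_2}{p_1-p_2}.
\]
This function has a pole along the nonempty set $p_1=p_2$, contrary to $c_1\in R$. So this case does not occur.

\medskip\noindent\emph{Step 3: the counit.}
Now let $k,l\ge0$ vary. The vector $m_0$ is killed by $\mathsf I_1$, so $\Delta(\Psi_{i,1})$ acts on it through a fixed element of $U\otimes U$. Only the component of bi-weight $(0,0)$ contributes. Moving all the $X^+_{j,r}$ to the right, we may replace this component by a polynomial in the $k_h$ and $H_{j,r}$ of the two factors. By~\eqref{Hv}, there are finitely many Laurent polynomials $G_{rs}$ in two variables such that
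\[
\Psi_1=\sum_{r,s}G_{rs}(q^k,q^l)\,a^rb^s\qquad\text{for all }k,l\ge0 .
\]
By Step~2, the product of any two of the $G_{rs}$ with different indices vanishes at $(q^k,q^l)$ for all $k,l\ge1$. These points are Zariski dense. Hence at most one $G_{rs}$ is nonzero.

However, $\Delta$ is counital. So $\Psi_1=a$ for $(k,l)=(1,0)$, while $\Psi_1=b$ for $(k,l)=(0,1)$. This is a contradiction.
\end{proof}

\begin{remark}
Quantum toroidal algebras are often defined with an additional central element in the loop direction. A coproduct for which this element is group-like descends to the quotient where it equals $1$, and that quotient is $U_q(L\g)$. So Corollary~\ref{corq} also excludes such coproducts on the centrally extended algebras.
\end{remark}

\end{document}
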